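# Trajectory convergence from coordinate-wise decrease of analytic energy functions: a characterization, and applications to coordinate descent and platoons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the real-analytic energy functions, convex or not, for which every bounded trajectory whose coordinates each move against the gradient converges. They are exactly those whose restrictions to axis-parallel affine subspaces have isolated critical points, a property shared by generic polynomials of every degree at least two. For these energies, the decrease of energy controls a power of the displacement. Convergence also survives any gradient error that tends to zero, with no summability assumption and no bound on the speed. The convergence result extends to finite families of cones. We further exhibit a convex quartic polynomial that attains its minimum and on which exact cyclic coordinate descent escapes to infinity. Finally, we apply the results to platoons with nonconvex couplings.

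**Index terms:** Lyapunov methods; coordinate descent; multi-agent systems.

## I. Introduction

Let $V:\mathbb R^n\to\mathbb R$ be an energy function. We study trajectories $x:\mathbb R_+\to\mathbb R^n$ about which we only know that
$$\dot x_i\,\partial_iV(x)\le 0,\qquad i=1,\dots,n. \tag{1}$$
Each coordinate may wait as long as it likes and move as fast as it likes, provided it never moves uphill. If it knows its partial derivative only up to an error $\sigma(t)$, the condition weakens to
$$\dot x_i\,\partial_iV(x)\le \sigma(t)\,|\dot x_i|,\qquad i=1,\dots,n. \tag{2}$$
We ask for which $V$ these conditions force $x$ to converge.

Hendrickx, Gerencsér and Fidan [1] introduced (1) to analyze platoons. They proved convergence for positive definite quadratic energies and treated some singular ones. They also asked what happens for general energies, for general finite families of cones in place of the orthants, and for cones that depend on the position. Hendrickx and Gerencsér [2] later showed, for non-quadratic energies, that (1) leads to convergence to a point, to the minimum of the energy, or to a set where the Hessian is degenerate in a specific way. To our knowledge this is the strongest published result, and it does not identify the energies that force convergence to a point.

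The classical tools do not answer the question. LaSalle's principle [3] gives convergence to an invariant set, and under (1) every point is a rest point. The theorem of Łojasiewicz [4] and its extensions [5] give convergence to a point for analytic energies. They do so by proving that the trajectory has finite length, and they need the angle between $\dot x$ and $-\nabla V$ to stay away from $90^\circ$. Finite length is also known for relaxed projections onto subspaces taken in arbitrary order [6], a discrete relative of the quadratic case. We will see that under (1) the length can be infinite even when all bounded trajectories converge. Under (2) the energy itself may increase, and since the speed is free, the total uphill work $\int\sigma\|\dot x\|\,dt$ can be infinite however fast a positive $\sigma$ decays.

Our main result, Theorem 1, gives a necessary and sufficient condition on an analytic $V$ for all bounded trajectories of (1) to converge. The same condition gives convergence under (2) whenever $\sigma(t)\to0$. Theorem 3 treats finite families of cones, and an example shows that it cannot be extended to position-dependent cones.

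One might hope to remove the condition on $V$, at least for convex polynomials, by requiring every move to be strictly downhill. Theorem 8 shows that this fails even for the Gauss–Seidel method. That method was known to fail for a nonconvex function [7], and for smooth convex functions built by interpolating infinitely many level sets [8]. We know of no earlier example that is convex and polynomial, or convex and analytic.

Section II contains the convergence results. Sections III and IV apply them to coordinate descent and to platoons.

## II. Convergence results

Throughout, $V$ is of class $C^1$, trajectories are locally absolutely continuous, and conditions on $\dot x$ hold almost everywhere.

It costs nothing to replace the coordinate axes by arbitrary unit vectors $a_1,\dots,a_m$. Put $g_i=a_i^T\nabla V$. For $\sigma\ge 0$, possibly time-dependent, we call $x$ a *$\sigma$-trajectory* if at almost every time there are numbers $u_i$ with
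$$\dot x=\sum_i u_ia_i,\qquad u_i\,g_i(x)\le\sigma|u_i|\quad\text{for all } i. \tag{3}$$
For the coordinate vectors this is (2), and it is (1) when $\sigma=0$.

For $S\subseteq\{1,\dots,m\}$, let $L_S$ be the span of $\{a_i:i\in S\}$, and let $\pi_S$ be the orthogonal projection onto $L_S^\perp$. A *slice* is an affine subspace $y+L_S$. Its *critical points* are those of the restriction of $V$, that is, its points at which $g_i=0$ for all $i\in S$. A *continuum* is a compact connected set with more than one point.

We call $V$ *tame* if its graph is subanalytic. This covers all real-analytic functions and all $C^1$ semi-algebraic ones.

**Theorem 1.** *For a tame $V$, the following are equivalent.*

*(a) Every bounded $0$-trajectory converges.*

*(b) In every slice, the critical points are isolated.*

*(c) For every compact set $Q$ there are $c,p>0$ such that every $0$-trajectory $x:[s,t]\to Q$ satisfies*
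$$V(x(s))-V(x(t))\ge c\,\|x(t)-x(s)\|^p .$$

*(d) Every bounded $\sigma(t)$-trajectory with $\sigma(t)\to0$ converges.*

*Moreover, (a) holds for every $C^1$ function, tame or not, for which no slice contains a continuum of critical points.*

Condition (b) involves no convexity and no nondegeneracy of the Hessian. Statement (c) also bounds the distance to the limit $x^*$ by a constant times $(V(x(t))-V(x^*))^{1/p}$.

Before the proof we recall the facts we need from tame geometry, for which we refer to [10]. *Definable* means definable in the o-minimal structure $\mathbb R_{\rm an}$. Bounded subanalytic sets and subanalytic cones are definable, and so are the restrictions to balls of a tame $V$ and of its gradient. Anything obtained from definable objects by a first-order formula is definable.

- **(F1)** A definable set is a finite union of definable $C^1$ submanifolds, so it contains a nonconstant $C^1$ arc if it is infinite. A definable subset of full dimension of such a manifold has nonempty interior in it. A definable family of finite sets has bounded cardinalities.
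- **(F2)** (Łojasiewicz inequality.) If $F,G$ are continuous and definable on a compact set, and $F=0$ implies $G=0$, then $|G|\le C|F|^\theta$ for some $C,\theta>0$.
- **(F3)** For a definable map $\Phi$ on a definable set $Z$, one can partition $Z$ into finitely many $C^1$ submanifolds, on each of which $\Phi$ is a $C^1$ submersion onto a $C^1$ submanifold.
- **(F4)** A definable family of nonempty sets indexed by a definable manifold has a definable selection, which is continuous on some nonempty open subset.

*Proof of Theorem 1.* Clearly (d) implies (a). Suppose (b) fails in a slice $y+L_S$. By (F1), its critical set contains a nonconstant $C^1$ arc $\gamma:[0,1]\to y+L_S$. The trajectory $x(t)=\gamma(\sin^2t)$ has $\dot x\in L_S$ and $g_i(x)=0$ for $i\in S$. It is therefore a bounded $0$-trajectory without a limit. Hence (a) implies (b).

That (b) implies (c) follows from the next lemma. Its proof is a quantitative form of an idea of [1], which is to look at a point where as few partial derivatives as possible vanish.

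**Lemma 2.** *Suppose that no slice contains a continuum of critical points. Let $Q$ be a closed ball and $0<\varepsilon\le\operatorname{diam}Q$. There is $\eta>0$ such that every $0$-trajectory in $Q$ whose endpoints are at distance at least $\varepsilon$ lowers $V$ by at least $\eta$. If $V$ is tame and satisfies (b), one can take $\eta=c\varepsilon^p$ with $c,p$ independent of $\varepsilon$.*

*Proof.* Let $\omega(\tau)$ be the supremum of the diameters of the connected sets $\Gamma\subseteq Q$ for which, for some $S$,
$$|g_i(y)|\le\tau\quad\text{and}\quad\|\pi_S(y-y')\|\le\tau\qquad(i\in S,\ y,y'\in\Gamma).$$
Then $\omega(\tau)\to0$ as $\tau\to0$. Otherwise the closures of a sequence of such sets, with a common $S$, would converge in Hausdorff distance to a continuum of critical points of one slice.

By uniform continuity, there is $\rho(\tau)>0$ such that each $g_i$ varies by at most $\tau/2$ between points of $Q$ at distance at most $\rho(\tau)$. Starting from $\tau_0=1$, choose for $j=0,\dots,m$
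$$r_j=\min\{\varepsilon/2,\rho(\tau_j)\},\qquad 0<\tau_{j+1}\le\tau_j/2\quad\text{with}\quad\omega(\tau_{j+1})<r_j .$$

Take a trajectory as in the statement, and let $\Delta$ be its total decrease of energy. Let $j\ge0$ be the largest integer such that, at some time $\bar t$, at least $j$ of the numbers $|g_i(x(\bar t))|$ are at least $\tau_j$. Let $R$ consist of $j$ such indices, and let $S$ consist of the others.

One endpoint of the trajectory is at distance at least $r_j$ from $x(\bar t)$. So there is a time interval $J$, starting or ending at $\bar t$, during which $x$ stays in the closed ball of radius $r_j$ around $x(\bar t)$ and reaches its boundary. On $J$ we have $|g_i|\ge\tau_j/2\ge\tau_{j+1}$ for $i\in R$. The maximality of $j$ then gives $|g_i|<\tau_{j+1}$ on $J$ for $i\in S$. Moreover, on $J$,
$$\|\pi_S\dot x\|\le\sum_{i\in R}|u_i|\le\frac2{\tau_j}\sum_i|u_ig_i|=-\frac2{\tau_j}\frac d{dt}V(x),$$
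so $\pi_Sx$ varies by at most $2\Delta/\tau_j$. The connected set $x(J)$ has diameter at least $r_j>\omega(\tau_{j+1})$, which forces $2\Delta/\tau_j>\tau_{j+1}$. We can thus take $\eta=\tau_m\tau_{m+1}/2$.

Now let $V$ be tame and satisfy (b). By (F1), there is $N\ge1$ such that every slice has at most $N$ critical points in $Q$. For each $S$, define on $Q^{N+1}$
$$F=\sum_{l=0}^N\Big(\|\pi_S(y^l-y^0)\|+\sum_{i\in S}|g_i(y^l)|\Big),\qquad G=\min_{l\ne l'}\|y^l-y^{l'}\| .$$
Since $F=0$ implies $G=0$, (F2) gives $G\le CF^\theta$. A connected set with two points at distance $r$ contains $N+1$ points at mutual distances at least $r/N$. Hence $\omega(\tau)\le C'\tau^{\theta'}$ for $\tau\le1$, with $\theta'>0$.

By (F2) again, the $g_i$ are Hölder continuous on $Q$, so $\rho(\tau)$ can be taken to be a constant times a power of $\tau$. By induction on $j$, each $\tau_j$ can be taken at least a constant times a power of $\varepsilon$, and so can $\eta$. ∎

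The lemma also gives the last claim of the theorem, by a *cutting argument* that we will use again. Given a bounded trajectory, cut it each time it reaches distance $\varepsilon$ from the previous cutting point. Every piece lowers $V$ by a fixed amount, so there are finitely many cuts. The trajectory therefore ends up in a ball of radius $\varepsilon$. As $\varepsilon$ is arbitrary, it converges.

Finally, (c) implies that a $0$-trajectory with constant energy is constant. Statement (d) then follows from Theorem 3(ii) below, whose proof does not use Theorem 1. ∎

### General cones and errors

Let $K_1,\dots,K_m$ be closed convex cones. For a set $I$ of indices, let $K_I$ be the closure of $\sum_{i\in I}K_i$, with $K_\emptyset=\{0\}$. Let
$$I_\sigma(y)=\{i:\ \nabla V(y)^Tv\le\sigma\|v\|\ \text{ for all }v\in K_i\}$$
index the cones that point downhill at $y$ up to an error $\sigma$. We now call $x$ a *$\sigma$-trajectory* if $\dot x\in K_{I_\sigma(x)}$.

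For the rays spanned by the vectors $\pm a_i$, this is (3). It also contains the condition suggested in [1], in which $\nabla V$ and $-\dot x$ lie in a common cone from a finite family of non-obtuse cones. Craciun's toric differential inclusions [11] are of a similar form, with $\nabla V=\log x$.

**Theorem 3.** *Suppose that one of the following holds.*

*(i) $V$ is strictly convex.*

*(ii) $V$ is tame, the cones are subanalytic, and every $0$-trajectory with constant energy is constant.*

*Then for every compact $Q$ and every $\varepsilon>0$ there is $\sigma>0$ such that every $\sigma$-trajectory $x:[s,t]\to Q$ satisfies*
$$\|x(t)-x(s)\|\ge\varepsilon\ \Longrightarrow\ V(x(t))\le V(x(s))-\sigma. \tag{4}$$
*In particular, every bounded $\sigma(t)$-trajectory with $\sigma(t)\to0$ converges.*

The last hypothesis in (ii) is clearly necessary for (4).

*Proof.* Convergence follows from (4) by the cutting argument. Call a compact set $Q$ *good* if for every $\varepsilon$ some $\sigma$ satisfies (4). Any smaller $\sigma$ then does too, and compact subsets of good sets are good. Call a point *good* if it is the center of a good closed ball of positive radius. We need two lemmas.

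**Lemma 4.** *A compact set $Q$ of good points is good.*

*Proof.* Fix $\varepsilon$. There are finitely many good balls and a number $\delta\in(0,\varepsilon]$ such that every closed $\delta$-ball centered in $Q$ lies in one of them. Let $\sigma_1$ satisfy (4) in all these balls for the distance $\delta$. Choose $\delta'>0$ such that $V$ varies by at most $\sigma_1/2$ between points of $Q$ closer than $\delta'$. Let $\sigma\le\sigma_1/2$ satisfy (4) in all the balls for the distance $\delta'$.

Take a $\sigma$-trajectory in $Q$ with displacement at least $\varepsilon$, and cut it each time it reaches distance $\delta$ from the previous cutting point. There is at least one complete piece, and each complete piece lowers $V$ by at least $\sigma_1$. The final incomplete piece either lowers $V$ or has displacement less than $\delta'$, so it raises $V$ by at most $\sigma_1/2$. The total decrease is at least $\sigma$. ∎

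The second lemma is a variant of the stratification argument behind definable Sard theorems (see, e.g., [12]). It assumes nothing about the map $P$.

**Lemma 5.** *Let $\Phi$ be a $C^1$ map on $\mathbb R^n$ whose restriction to a definable set $Z$ is definable. Let $P$ be any map from an interval to $\mathbb R^n$. Consider the $\tau$ such that $P(\tau)\in Z$ and $\Phi\circ P$ is differentiable at $\tau$. For all but countably many of them, there is a vector $v$, tangent at $P(\tau)$ to a $C^1$ submanifold contained in $Z$, such that*
$$(\Phi\circ P)'(\tau)=D\Phi(P(\tau))\,v .$$

*Proof.* Let $X$ be a piece of the partition given by (F3). All but countably many points of $P^{-1}(X)$ are non-isolated in this set. At such a point the derivative, if it exists, is a limit of difference quotients between points of the manifold $\Phi(X)$, and so is tangent to $\Phi(X)$. Since $\Phi|_X$ is a submersion, it is the image of a vector tangent to $X$. ∎

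By Lemma 4, it suffices to show that every point is good. Suppose not, and among the points that are not good choose $\bar x$ for which $I=I_0(\bar x)$ has the fewest elements. By continuity of $\nabla V$, there are a closed ball $B$ around $\bar x$ and $\sigma_0>0$ such that $I_{\sigma_0}(y)\subseteq I$ on $B$. Put $K=K_I$ and
$$M=\{y\in B: I_0(y)=I\}=\{y\in B:\nabla V(y)^Tv\le0\ \text{ for all }v\in K\}.$$
By the choice of $\bar x$, every point of $B\setminus M$ is good.

The ball $B$ is not good. After rescaling time, we obtain $\varepsilon>0$ and $\sigma_k$-trajectories $x^k:[0,1]\to B$, with $\sigma_0\ge\sigma_k\to0$, such that
$$\|x^k(1)-x^k(0)\|\ge\varepsilon,\qquad V(x^k(1))>V(x^k(0))-\sigma_k. \tag{5}$$

These trajectories need not be equicontinuous under any parametrization, so we take limits along a fixed free ultrafilter on $\mathbb N$. "Most $k$" will mean all $k$ in some set of the ultrafilter. For a sequence of times $\mathbf t=(t_k)$, put $\xi(\mathbf t)=\lim_k x^k(t_k)\in B$. Write $\mathbf s\le\mathbf t$ if $s_k\le t_k$ for most $k$. For $\mathbf s\le\mathbf t$ we have the following three properties.

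**(P1)** $\xi(\mathbf t)-\xi(\mathbf s)\in K$. Indeed, $\dot x^k\in K$ and $K$ is a closed convex cone.

**(P2)** Let $\varphi$ be continuous and $\varphi(\xi(\mathbf s))<\tau<\varphi(\xi(\mathbf t))$. Let $\mathbf t_\tau$ be the sequence of first times after $s_k$ at which $\varphi(x^k)=\tau$, which exist for most $k$. Then $\mathbf s\le\mathbf t_\tau\le\mathbf t$, and $\mathbf t_\tau$ is nondecreasing in $\tau$. Also $\varphi(\xi(\mathbf t_\tau))=\tau$, and $\varphi\circ\xi\le\tau$ between $\mathbf s$ and $\mathbf t_\tau$.

**(P3)** If $\xi(\mathbf t)\notin M$ and $\xi(\mathbf s)\neq\xi(\mathbf t)$, then $V(\xi(\mathbf r))>V(\xi(\mathbf t))$ for some $\mathbf r$ between $\mathbf s$ and $\mathbf t$. To see this, take a good ball of radius $2\delta$ centered at $\xi(\mathbf t)$ and not containing $\xi(\mathbf s)$. Let $r_k$ be the last time before $t_k$ at which $x^k$ is on its boundary. For most $k$, the restriction of $x^k$ to $[r_k,t_k]$ stays in this ball and has displacement at least $\delta$. It therefore lowers $V$ by at least a fixed positive amount.

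For case (ii) we need some more notation. Let $L=K\cap(-K)$, and let $\pi$ be the orthogonal projection onto $L^\perp$. The cone $\pi K=K\cap L^\perp$ is closed and contains no line, and $\pi v\in\pi K$ implies $v\in K$. The dual cone of $\pi K$ has nonempty interior in $L^\perp$, so it contains a basis $\ell_1,\dots,\ell_d$ of $L^\perp$. For any map $P(\tau)=\xi(\mathbf t_\tau)$ produced by (P2), the functions $\ell_j^TP$ are nondecreasing by (P1). Consequently,
$$\pi P\text{ is differentiable almost everywhere, with }(\pi P)'\in\pi K. \tag{6}$$

*Step 1: $V\circ\xi$ is nonincreasing.* Suppose that $\mathbf s\le\mathbf t$ and $V(\xi(\mathbf s))<V(\xi(\mathbf t))$. Apply (P2) with $\varphi=V$, and put $P(\tau)=\xi(\mathbf t_\tau)$. Then $V(P(\tau))=\tau$. Since $V\circ\xi\le\tau$ between $\mathbf s$ and $\mathbf t_\tau$, (P3) shows that $P(\tau)\in M$.

In case (i), convexity and (P1) give, for $\tau<\tau'$,
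$$\tau'-\tau\le\nabla V(P(\tau'))^T\big(P(\tau')-P(\tau)\big)\le0,$$
which is impossible.

In case (ii), apply Lemma 5 to $Z=M$ and $\Phi=(\pi,V)$. By (6), we obtain $\tau$ and $v$ with $\pi v\in\pi K$ and $\nabla V(P(\tau))^Tv=1$. Then $v\in K$, which contradicts $P(\tau)\in M$.

*Step 2: motion inside a level set is impossible.* Let $p=\lim x^k(0)$ and $q=\lim x^k(1)$. By (5), $p\ne q$ and $V(q)\ge V(p)$. By Step 1, $V\circ\xi$ is then constant. By (P3), every value of $\xi$ other than $p$ lies in
$$Z_0=\{y\in M:V(y)=V(p)\}.$$
In case (i), strict convexity and (P1) give the contradiction
$$0=V(q)-V(p)<\nabla V(q)^T(q-p)\le0 .$$

In case (ii), it suffices to find a nonconstant $C^1$ arc in $Z_0$ with velocity in $K$, since this is a $0$-trajectory with constant energy.

Suppose first that $\pi q=\pi p$. As $\pi K$ contains no line, (P1) shows that all values of $\xi$ lie in $p+L$. Applying (P2) to the distance from $p$, we see that the definable set $Z_0\cap(p+L)$ is infinite. By (F1) it contains an arc, whose velocity lies in $L\subseteq K$.

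Suppose now that $\pi q\neq\pi p$. The vector $\ell=\sum_j\ell_j$ then satisfies $\ell^T(q-p)>0$. Applying (P2) to $\varphi(y)=\ell^Ty$ gives a map $P$ from an interval to $Z_0$ with $\ell^TP(\tau)=\tau$. By (6), $(\pi P)'\in\pi K\setminus\{0\}$ almost everywhere.

Among the definable sets $Z\subseteq Z_0$ for which $P^{-1}(Z)$ is not a null set, choose one of least dimension. By (F1) we may take it to be a $C^1$ manifold. Lemma 5 with $\Phi=\pi$ shows that the definable set
$$Z'=\{y\in Z:\ T_yZ\cap K\neq\{0\}\}$$
contains $P(\tau)$ for almost every $\tau\in P^{-1}(Z)$. Hence $\dim Z'=\dim Z$, and $Z'$ has nonempty interior in $Z$. By (F4), some nonempty open subset of $Z$ carries a continuous tangent vector field with values in $K\setminus\{0\}$. By Peano's theorem this field has an integral curve, which is the required arc. ∎

### The particular cases of generic and convex energies

Condition (b) concerns a continuous family of slices, so degenerate critical points cannot in general be avoided. Nevertheless, (b) is the typical situation.

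**Corollary 6.** *(i) Let $V$ be a polynomial of degree $d\ge2$ with leading form $H$. Suppose that, for every $S$, the restriction of $H$ to the complexification of $L_S$ has no nonzero critical point. Then statements (a)–(d) of Theorem 1 hold. This is the case for all $H$ outside a proper algebraic set, whatever the terms of lower degree.*

*(ii) For $1\le r\le\infty$, statement (a) holds for a residual set of $V\in C^r(\mathbb R^n)$, in the topology of $C^r$ convergence on compact sets.*

*Proof.* (i) The critical points of a slice solve polynomial equations whose parts of degree $d-1$ are the derivatives of $H|_{L_S}$. By assumption, these equations have no complex solution at infinity. A projective variety that misses a hyperplane is finite, so (b) holds. For each $S$ with $L_S\ne\{0\}$, the assumption fails only on the zero set of a resultant. This set is proper, since a sum of $d$-th powers of coordinates on $L_S$ lies outside it.

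(ii) Consider the $V$ for which some slice has a continuum of critical points, of diameter at least $1/k$, inside the closed ball of radius $k$. By Hausdorff compactness they form a closed set. It has empty interior because the polynomials in (i) are dense. Outside the union of these sets, the last claim of Theorem 1 applies. ∎

For coordinate directions, part (i) covers every polynomial with leading form $\sum_ic_ix_i^d$, $c_i\ne0$. An example is a network of double-well potentials with arbitrary quadratic couplings.

For $V=\frac12x^TAx$ with $A$ symmetric and possibly indefinite, Theorem 1 says that all bounded solutions of (1) converge *if and only if every principal minor of $A$ is nonzero*.

If $V(x)=U(Ex)$ with $U$ strictly convex, then $Ex(t)$ satisfies (3) for $U$, the directions being the normalized nonzero columns of $E$. By Theorem 3, it converges whenever it is bounded. In particular, under (1), $Ax(t)$ converges for every positive semi-definite $A$, with no assumption on the kernel. More cannot be expected from (1), since $x(t)=v\sin t$ satisfies it for every $v\in\ker A$. For the same reason, the Laplacian theorem of [1] should be read with the strict condition
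$$\dot x_i\neq0\ \Longrightarrow\ \dot x_i\,\partial_iV(x)<0, \tag{7}$$
which the platoon controller of [1] does satisfy.

### Infinite length and position-dependent cones

By Corollary 6, Theorem 1 applies to
$$W(x_1,x_2,x_3)=\tfrac14(x_1^4+x_2^4+x_3^4)+x_1+x_2-(x_1-x_2)x_3 .$$
On $[-\frac12,\frac12]^3$ we have $\partial_1W>0$, $\partial_2W>0$ and $\partial_3W=x_3^3-(x_1-x_2)$. From a point with $x_1=x_2$ and $x_3=0$, condition (1) therefore allows four successive moves: lower $x_2$ by $h^3$, raise $x_3$ to $h$, lower $x_1$ by $h^3$, and lower $x_3$ to $0$.

Repeat this from the origin with $h_k=(k+20)^{-1/2}$, $k\ge1$. Since $\sum h_k^3<\frac12$, the trajectory stays in the cube. Its length is infinite, so Theorem 1 cannot be proved by bounding the length.

Now take $V=W(x_1,x_2,x_3)+W(x_4,x_5,x_6)$ on $\mathbb R^7$, with the directions $e_1,\dots,e_5$ and the position-dependent direction $e_6+x_3e_7$. The $0$-trajectories are the solutions of (1) in $\mathbb R^6$, completed by $\dot x_7=x_3\dot x_6$. By Corollary 6, those with constant energy are constant.

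We can interlace the moves above so that $(x_3,x_6)$ goes around a square of side $h_k$, in either sense. This changes $x_7$ by $\pm h_k^2$. As $\sum h_k^2=\infty$ and $h_k\to 0$, a suitable choice of signs gives a bounded trajectory without a limit. Theorem 3(ii) is thus false for position-dependent cones, even with polynomial data and no errors.

## III. Application to coordinate descent

We first state a consequence for algorithms that scale each coordinate separately, such as sign descent or coordinate descent in an arbitrary order.

**Corollary 7.** *Let $V$ be strictly convex, or tame and satisfying (b) for the coordinate directions. Let*
$$x^{k+1}=x^k-D_k\big(\nabla V(x^k)+e^k\big),$$
*where the $D_k$ are arbitrary nonnegative diagonal matrices. If $(x^k)$ is bounded, $e^k\to0$ and $x^{k+1}-x^k\to0$, then $(x^k)$ converges.*

*Proof.* On the segment from $x^k$ to $x^{k+1}$, the linear interpolation satisfies (2), with $\sigma$ equal to $\|e^k\|$ plus the oscillation of $\nabla V$ on the segment. This tends to zero, so Theorem 1 or Theorem 3 applies. ∎

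The non-convergent trajectories in the proof of Theorem 1 move at constant energy. Exact coordinate minimization never does so, provided $V$ is strictly convex along each axis: its interpolated path satisfies (7).

For this method, Luo and Tseng [9] proved that the cyclic iterates converge when $V(x)=U(Ex)+b^Tx$ has a minimizer $x^*$, $E$ has no zero column, $U$ is $C^2$ and strictly convex, and $\nabla^2U(Ex^*)$ is positive definite. This includes convex quadratics with positive diagonal that attain their minimum. For semi-algebraic functions, bounded iterates of alternating minimization converge once proximal terms are added [13]. The next result shows that neither the Hessian assumption nor the proximal terms can be dropped, even for convex polynomials.

**Theorem 8.** *Let $h(u,v)=u^2+u^2v+(u^2+v^2)^2$ and*
$$V(x)=x_3^4+h(x_1+x_3,\;x_2+x_4).$$
*This polynomial is convex and attains its minimum on a line. Its restriction to every axis-parallel line is strictly convex and has a unique minimizer.*

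*From every starting point with $x_3\neq0$, exact cyclic minimization in $x_1,x_2,x_3,x_4$ diverges. After $k$ sweeps,*
$$x_2^k\sim\tfrac14\log k,\qquad x_4^k\sim-\tfrac14\log k .$$
*The same holds for alternating minimization in the two blocks $(x_1,x_2)$ and $(x_3,x_4)$.*

*Proof.* We have
$$h_u=2u\,(1+v+2v^2+2u^2),\qquad h_v=u^2+4u^2v+4v^3 .$$
Hence $h_{uu}=2(1+v+2v^2)+12u^2>0$, and
$$\det\nabla^2h=48u^4+4u^2(1-6v+24v^2)+24v^2(1+v+2v^2).$$
Both quadratics in parentheses have negative discriminant, so $\nabla^2h$ is positive definite except at the origin. Thus $U(s,u,v)=s^4+h(u,v)$ is strictly convex. It is minimal at the origin and therefore coercive. Since $V$ is $U$ evaluated at $(s,u,v)=(x_3,x_1+x_3,x_2+x_4)$, the first claims follow.

Changing the signs of $x_1$ and $x_3$ preserves $V$, so we may assume that $s_0=x_3^0>0$. Consider sweep $k$, which starts with $x_3=s_{k-1}>0$.

Minimizing in $x_1$ solves $h_u=0$, which gives $u=0$. Minimizing in $x_2$ then gives $v=0$. Minimizing in $x_3$ gives $x_3=s_k=s_{k-1}-\delta_k$ and $u=-\delta_k$, where
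$$2s_k^3=\delta_k(1+2\delta_k^2). \tag{8}$$
Finally, minimizing in $x_4$ lowers it by a number $\eta_k$ and gives $v=-\eta_k$, where
$$4\eta_k^3=\delta_k^2(1-4\eta_k). \tag{9}$$

By (8), $s_k$ and $\delta_k$ have the same sign. Their sum is $s_{k-1}$, so both are positive. The sequence $s_k$ is thus decreasing and $\delta_k\to0$. By (8) again, $s_k\to0$ and $\delta_k\sim2s_k^3$. Therefore
$$\frac1{s_k^2}-\frac1{s_{k-1}^2}=\frac{\delta_k(s_k+s_{k-1})}{s_k^2\,s_{k-1}^2}\to4,$$
and $s_k^2\sim1/(4k)$.

Equation (9) gives $0<\eta_k<\frac14$, and then $\eta_k\to0$. Hence $\eta_k^3\sim\delta_k^2/4\sim s_k^6$, that is, $\eta_k\sim1/(4k)$. It follows that
$$x_4^k=x_4^0-\sum_{l\le k}\eta_l\sim-\tfrac14\log k,\qquad x_2^k=-x_4^k-\eta_k\sim\tfrac14\log k .$$

With two blocks, the first minimization again gives $u=v=0$. The second gives (9), together with (8) in which the factor $1+2\delta_k^2$ is replaced by $1-\eta_k+2\eta_k^2+2\delta_k^2$. This factor is positive, and by (9) it tends to $1$ when $\delta_k\to0$. The rest of the argument is unchanged. ∎

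The degree is the smallest possible, by [9] and because no polynomial of degree three is convex.

The same function also has bounded trajectories that satisfy (7) and do not converge. Let each sweep use either the order $1,2,3,4$ or the order $1,4,3,2$. This does not affect $(s,u,v)$, while sweep $k\ge2$ changes $x_2-x_4$ by $\pm(\eta_{k-1}+\eta_k)$ according to the order. These increments tend to zero and are not summable, so the signs can be chosen to make $x_2-x_4$ oscillate forever in a bounded interval.

## IV. Application to platoons with nonlinear couplings

### A. Problem

Agents $1,\dots,n$ have positions $x_i\in\mathbb R$ and a connected undirected sensing graph $G$. Each edge carries a potential $\phi_{ij}$, with the convention $\phi_{ji}(r)=\phi_{ij}(-r)$. The energy is $V(x)=\sum\phi_{ij}(x_j-x_i)$, each edge being counted once. We assume one of the following.

- The potentials are $C^1$, strictly convex and coercive.
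- The potentials are polynomials of a common even degree $d\ge2$ with generic positive leading coefficients. Generic means outside a proper algebraic set that depends only on $G$ and $d$.

The setting of [1] corresponds to quadratic potentials. The second assumption allows the nonconvex potentials $c_{ij}(r^2-D_{ij}^2)^2$, which prescribe distances without prescribing the order of the agents. The distances need not be realizable.

### B. Control law

Agent $i$ measures $x_j-x_i$ with a disturbance $w_{ji}(t)$, where $|w_{ji}|\le\bar w$, and computes the force
$$\hat F_i=\sum_{j\sim i}\phi_{ij}'(x_j-x_i+w_{ji}).$$
We only require that it never moves against this force:
$$\dot x_i\,\hat F_i\ge0. \tag{10}$$
Gains, saturations and pauses are arbitrary. No deadzone is imposed, and the agents need not know $\bar w$. Since the platoon as a whole may then drift, we study the relative positions $z=(x_i-x_n)_{i<n}$.

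### C. Convergence

**Theorem 9.** *For every initial position and every $\varepsilon>0$, there is $\bar w>0$ such that, under (10), $z(t)$ eventually stays in a ball of radius $\varepsilon$. If in addition the disturbances tend to zero, then $z(t)$ converges.*

*If instead each agent moves only when the sign of its true force is certain, as in the deadzone law of [1], then $z(t)$ converges for every $\bar w$.*

*Proof.* Write $V(x)=U(z)$. The function $U$ is coercive because $G$ is connected. The agents move $z$ along the directions $e_1,\dots,e_{n-1}$ and $-\mathbf 1/\sqrt{n-1}$. By (10), $z$ satisfies (3) for $U$, with $\sigma(t)=\max_i|\hat F_i+\partial_iV|$.

Under the first assumption, $U$ is strictly convex. Under the second, its leading form is $\sum c_{ij}(x_j-x_i)^d$. As linear forms in $z$, the differences $x_j-x_i$ have no common complex zero other than $0$. By Bertini's theorem, a general member of a linear system without base points is nonsingular [14, Cor. III.10.9]. So the hypothesis of Corollary 6(i) holds for generic $c_{ij}$. In both cases, Theorem 3 applies.

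Let $Q=\{U\le U(z(0))+1\}$. Reduce $\varepsilon$ so that $U$ varies by less than $1$ between points of $Q$ closer than $\varepsilon$, and let $\sigma$ be given by (4). For $\bar w$ small enough, $\sigma(t)\le\sigma$ as long as $z\in Q$.

The trajectory cannot reach the level $U(z(0))+1$. At the first such time, a displacement of at least $\varepsilon$ would contradict (4), and a smaller one would contradict the choice of $\varepsilon$. Hence $z$ stays in $Q$, and the cutting argument gives the first claim.

If the disturbances tend to zero, so does $\sigma(t)$, and Theorem 3 gives convergence. In the last case, $z$ is a $0$-trajectory. It is bounded because $U$ is coercive, and so it converges. ∎

## V. Conclusion

For analytic energies, the only obstruction to the convergence of bounded solutions of (1) is a curve of critical points in a slice. When there is none, convergence persists under every vanishing gradient error. The same principle holds for finite families of fixed cones, and fails when the cones depend on the position. When the obstruction is present, strict decrease does not restore convergence, even for exact coordinate descent on a convex quartic.

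We have not characterized the energies that force convergence under the strict condition (7). Laplacian energies do, while the quartic of Theorem 8 does not, although both are convex polynomials with a line of minimizers. A natural next case is that of sums of convex functions of single linear forms. We also do not know whether statement (d) of Theorem 1 follows from (b) for smooth energies that are neither tame nor convex.
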